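\documentclass{amsart}
\usepackage{amssymb,mathrsfs,mathtools,enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\grp}{\mathfrak p}
\newcommand{\grq}{\mathfrak q}
\newcommand{\scrG}{\mathscr G}
\newcommand{\scrC}{\mathscr C}
\newcommand{\whF}{\widehat F}
\newcommand{\whV}{\widehat V}
\newcommand{\whL}{\widehat L}
\newcommand{\tS}{\widetilde S}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\Og}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\SG}{SG}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Mass}{Mass}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
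\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Equality of spinor class numbers]{Equality of spinor class numbers for totally definite quadratic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L$ be a totally positive definite quadratic lattice of rank $n\geq3$ over a totally real number field $F$. The spinor genera in the genus of $L$ have equal masses, but their class numbers may differ. Lin and Xue computed these class numbers for the ternary lattices attached to residually unramified quaternion orders. We compare them for all lattices of all ranks. For $F=\Q$ and $n\geq5$, we prove that all spinor genera in a genus contain the same number of classes, unless the spinor genus field is $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$. In particular, equality holds whenever there are more than two spinor genera. Both exceptions occur in every rank $n\geq5$, with arbitrarily large differences. For general $F$ and $n\geq5$, unequal class numbers force the spinor genus field into a finite set that depends only on $F$. We also show that the number of proper spinor genera divides twice the proper class number if $F=\Q$, and divides twice the trace of every Hecke operator if $n\equiv2,3\pmod4$.
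\end{abstract}

\maketitle

\section{Introduction}

Fix a totally real number field $F$ with ring of integers $O_F$, and a totally positive definite quadratic space $(V,Q)$ over $F$ of dimension $n\geq3$. Let $L$ be an $O_F$-lattice of full rank in $V$. Its \emph{genus} $\scrG$ is the set of lattices in $V$ that are isometric to $L$ at every finite place $\grp$ of $F$. The orbits of $\Og(V)$ and of $\SO(V)$ on $\scrG$ are the \emph{classes} and the \emph{proper classes}. They are finite in number, and we denote their numbers by $h(L)$ and $h^+(L)$. The genus is also partitioned into $g(L)$ \emph{spinor genera} and into $g^+(L)$ \emph{proper spinor genera} \cite[\S102]{OM}. Unlike the class numbers, $g(L)$ and $g^+(L)$ are powers of $2$ that can be computed as indices of groups of ideles.

For indefinite lattices of rank at least $3$, each spinor genus is a single class. For definite lattices, an argument of Kneser \cite{Kn} shows that the spinor genera in a genus have the same \emph{mass}, in which a class is weighted by the inverse of the order of its automorphism group. The unweighted count is less regular. The genus of Watson's form $x^2+xy+7y^2+3z^2+3zw+3w^2$ has three classes and two spinor genera; see \cite[p.~114]{Wa} and \cite[\S1]{EHa}. Spinor genera with only one class over $\Z$ were treated by Earnest and Hsia \cite{EHs} in rank at least $5$, and by Earnest and Haensch \cite{EHa} in lower rank. Xue and Yu \cite{XY} counted the ideal classes in a spinor class of a totally definite quaternion order. Recently, Lin and Xue \cite{LX} obtained a formula for the class number of each spinor genus of a ternary lattice whose even Clifford order is residually unramified. They deduced that the order of the wide spinor genus group divides $h(L)$ for such a lattice, and that its spinor genera have equal class numbers if $V$ is anisotropic at a finite place \cite[Theorems~5.1 and 6.3]{LX}. We know of no general comparison of spinor class numbers in higher rank.

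Our aim is to make this comparison with no restriction on the rank or on the local structure of $L$. The answer is expressed in terms of the following objects.

\begin{defn}\label{defn:intro}
(1) The proper spinor genera in $\scrG$ form an elementary abelian $2$-group $\SG^+(L)$ whose identity contains $L$. Class field theory identifies it with $\Gal(\Sigma/F)$ for a field $\Sigma=\Sigma(L)$, the \emph{spinor genus field} (or spinor class field \cite{EsH}) of $L$; see \eqref{eq:SG}. Thus $g^+(L)=[\Sigma:F]$.

(2) We write $h^+(S)$ for the number of proper classes in a proper spinor genus $S$, and $h(\tS)$ for the number of classes in a spinor genus $\tS$. The genus $\scrG$ is \emph{balanced} if $h^+(S)$ is independent of $S$ and $h(\tS)$ is independent of $\tS$.

(3) A quadratic subextension $K/F$ of $\Sigma/F$ defines a character of $\SG^+(L)$, and hence a function $\chi_K:\scrG\to\{\pm1\}$. Let $\delta_K^+(L)$ be the sum of $\chi_K$ over the proper classes in $\scrG$. If $\chi_K$ is constant on classes, let $\delta_K(L)$ be its sum over the classes.
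\end{defn}

Our main result says that over $\Z$, from rank $5$ onwards, only two fields can prevent a genus from being balanced.

\begin{thm}[Theorem~\ref{thm:Z}]\label{thm:Z-intro}
Let $L$ be a positive definite $\Z$-lattice of rank $n\geq5$, or of rank $4$ and nonsquare determinant. Then all spinor genera in the genus of $L$ contain the same number of classes, unless $\Sigma=\Q(\sqrt{-1})$ or $\Sigma=\Q(\sqrt{-3})$. In particular, if $g(L)>2$, then each spinor genus contains exactly $h(L)/g(L)$ classes.

For every positive definite $\Z$-lattice of rank $n\geq3$, the number $g(L)$ divides $2h(L)$. The same statements hold for proper classes and proper spinor genera.
\end{thm}

Over a general base field, the exceptions are still bounded independently of the rank. Let $F(\mu_\infty)$ be the extension of $F$ generated by all roots of unity, and let $\Cl^+(O_F)$ be the narrow class group.

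\begin{thm}[Theorem~\ref{thm:F}]\label{thm:F-intro}
Suppose that $n\geq5$, or that $n=4$ and $\det V$ is not a square. Then $h^+(S)$ depends only on the restriction of $S\in\Gal(\Sigma/F)$ to $\Sigma\cap F(\mu_\infty)$. If $\scrG$ is not balanced, then $\Sigma$ belongs to a finite set of fields depending only on $F$, and
\begin{equation}\label{eq:bound}
g^+(L)\leq 2^{[F:\Q]}\,\abs{\Cl^+(O_F)/\Cl^+(O_F)^2}.
\end{equation}
\end{thm}

Neither exception in Theorem~\ref{thm:Z-intro} can be removed, however large the rank.

\begin{thm}[Theorem~\ref{thm:CM}]\label{thm:CM-intro}
Let $K/F$ be a quadratic extension generated by a root of unity, and let $n\geq5$. There are lattices $L$ of rank $n$ with $K\subseteq\Sigma(L)$ for which $\delta_K^+(L)$ and $\delta_K(L)$ are arbitrarily large.
\end{thm}

The hypothesis on the rank is also needed: over $\Z$, infinitely many fields $K$ give $\delta_K(L)\neq0$ in rank $3$, and in rank $4$ with square determinant (Example~\ref{ex:low}).

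Lin and Xue also proved a divisibility theorem for traces of Brandt matrices \cite[Theorem~1.4]{LX}. Its counterpart for lattices concerns the Hecke operators on the proper classes in $\scrG$, such as Kneser's neighbor operators.

\begin{thm}[Theorem~\ref{thm:Hecke}]\label{thm:Hecke-intro}
Suppose that $n\equiv2,3\pmod4$, and let $T$ be an integral Hecke operator on $\scrG$. Then $g^+(L)$ divides $2\Tr(T)$. If no CM quadratic extension $K\subseteq\Sigma$ of $F$ splits $V$, then all proper spinor genera contribute equally to $\Tr(T)$, so $g^+(L)$ divides $\Tr(T)$.
\end{thm}

Here $K$ \emph{splits} $V$ if $V\otimes_FK$ has Witt index $\lfloor n/2\rfloor$. For $n=3$ and $T=1$, the theorem sharpens the divisibility of $h(L)$ in \cite{LX} and removes the local hypothesis. The equality of contributions depends on the congruence condition: for each $n\equiv0,1\pmod 4$, Theorem~\ref{thm:real} gives a lattice with $\delta_K^+(L)\neq0$ for a totally real $K$.

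We now explain the method. Call $\gamma\in\Og(V)$ \emph{$K$-selective} if the spinor character attached to $K$ is trivial on the adelic centralizer of $\gamma$ in $\SO(V)$. When $\delta_K^+(L)$ is expanded over conjugacy classes, only the $K$-selective classes contribute. This principle is not new. It is the character-twisted trace formula used by Labesse and Langlands \cite{LL}, and the same argument with stabilizers of vectors or sublattices underlies the theory of representations by spinor genera \cite{Kn,Hs}. For quaternion algebras it appears as selectivity \cite{CF,LX} and in work on isospectrality \cite{LV,BP}. The untwisted expansion for orthogonal groups was used by Asai \cite{As}.

Two further facts give Theorems~\ref{thm:Z-intro} and \ref{thm:F-intro}. First, the $\pm1$-eigenspaces of a selective isometry have dimension at most $2$, so in rank $n\geq5$ no involution is selective. Second, a single automorphism of order greater than $2$, anywhere in the genus, produces so many local spinor norms that $\Sigma$ must be small. For Theorem~\ref{thm:CM-intro} we must exclude cancellation among the selective classes. We do so by changing the lattice at an auxiliary prime, so that terms of one sign dominate.

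We also obtain a spinor class number formula (Theorem~\ref{thm:formula}) that expresses $h^+(S)$ through $h^+(L)$ and finitely many masses, for every lattice. We do not evaluate its local factors at the bad primes in closed form, and we do not list the individual genera for which the exceptional terms vanish.

Section~\ref{sec:prelim} collects the facts on spinor characters that we need. Section~\ref{sec:trace} classifies the selective isometries and proves the trace formula. Section~\ref{sec:ram} bounds the spinor genus field, and Section~\ref{sec:main} deduces the class number formula and the results on equality and divisibility. Section~\ref{sec:sharp} constructs unbalanced genera, and Section~\ref{sec:Hecke} treats Hecke operators.

\section{Preliminaries on spinor characters}\label{sec:prelim}

Let $B$ be the symmetric bilinear form with $B(x,x)=Q(x)$. We write $O_\grp$ for the completion of $O_F$ at $\grp$, and use hats for finite adeles and profinite completions. The spinor norm $\theta$ is normalized by $\theta(\tau_v)=Q(v)$, where $\tau_v$ is the reflection in $v$. Groups of spinor norms are understood to contain all squares. Zassenhaus's formula \cite{Za} states that
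\begin{equation}\label{eq:Zass}
\theta(u)=\det\Big(\frac{1+u}2\Big)\qquad\text{if $u$ is an isometry and $1+u$ is invertible.}
\end{equation}
In particular, $\theta$ is locally constant on $\Og(V_\grp)$.

Every local lattice has an improper automorphism, so $\SO(\whV)$ acts transitively on $\scrG$. Let $F_+^\times$ be the group of totally positive elements of $F$. By \cite[101:8 and 102:7]{OM}, the map $gL\mapsto\theta(g)$ induces the first bijection in
\begin{equation}\label{eq:SG}
\SG^+(L)\simeq\whF^\times/F_+^\times\theta(\SO(\whL))\simeq\Gal(\Sigma/F).
\end{equation}
The second is the Artin map, and it defines $\Sigma$.

For a quadratic extension $K/F$, let $\omega_K=\prod_\grp\omega_\grp$ be the associated character of $\whF^\times$. We put
\[
\psi_K\coloneqq\omega_K\circ\theta:\Og(\whV)\to\{\pm1\},\qquad \psi_\grp\coloneqq\omega_\grp\circ\theta:\Og(V_\grp)\to\{\pm1\}.
\]
Since $Q$ is totally positive, $\psi_K$ is trivial on $\Og(V)$. We have $K\subseteq\Sigma$ if and only if $\psi_\grp$ is trivial on $\SO(L_\grp)$ for every $\grp$, and then $\chi_K(gL)=\psi_K(g)$ for $g\in\SO(\whV)$. The condition at $\grp$ holds if $\grp$ splits in $K$. It also holds if $\grp$ is non-dyadic and unramified in $K$ and $L_\grp$ is unimodular, because \cite[92:5]{OM}
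\begin{equation}\label{eq:modular}
\theta(\SO(N))=O_\grp^\times F_\grp^{\times2}\quad\text{for $N$ modular of rank $\geq2$ and $\grp\nmid2$.}
\end{equation}

Let $\tau\in\Og(V)$ be improper. The identity $\tau gL=(\tau g\tau^{-1})\tau L$ shows that $\tau$ acts on $\SG^+(L)$ by a translation. The spinor genera are therefore the cosets of a subgroup of order $g^+(L)/g(L)\leq2$. If $L$ has an improper automorphism, then this subgroup is trivial and each $\chi_K$ is constant on classes.

To treat classes and proper classes together, we use a version of Chenevier's characteristic masses \cite{Ch}. From now on, $[M]$ denotes the \emph{proper} class of $M$. For $S\in\SG^+(L)$ and a polynomial $P\in F[x]$, put
\[
m_S(P)\coloneqq\sum_{[M]\subseteq S}\frac{\#\{\gamma\in\Og(M)\mid\det(x-\gamma)=P\}}{\abs{\SO(M)}}.
\]
The class of $M$ consists of $2/[\Og(M):\SO(M)]$ proper classes. Hence
\begin{equation}\label{eq:h-m}
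h^+(S)=\sum_{P(0)=(-1)^n}m_S(P),\qquad 2h(\tS)=\sum_{S\subseteq\tS}\sum_Pm_S(P).
\end{equation}

For a function $a:\SG^+(L)\to\Q$, put $\hat a(K)\coloneqq\sum_S\chi_K(S)a(S)$. Fourier inversion gives
\begin{equation}\label{eq:Fourier}
a(S)=\frac1{g^+(L)}\Big(\sum_{S'}a(S')+\sum_K\chi_K(S)\hat a(K)\Big),
\end{equation}
where $K$ runs over the quadratic subextensions of $\Sigma/F$. Let $c\in\Gal(\Sigma/F)$ be the complex conjugation at any one real place of $F$. Then $\chi_K(c)=-1$ whenever $K$ is CM, so \eqref{eq:Fourier} has the following consequence.

\begin{lem}\label{lem:conj}
If $\hat a(K)=0$ for every $K$ that is not CM, then
\[
a(S)+a(cS)=\frac2{g^+(L)}\sum_{S'}a(S')\qquad\text{for all }S\in\SG^+(L).
\]
\end{lem}

We need two local computations. The first is well known.

\begin{lem}\label{lem:unitary}
Let $E\supset F$ be a CM field and let $(W,H)$ be a nonzero nondegenerate Hermitian space over $E$, regarded as a quadratic space over $F$ by means of $\Tr_{E/F}\circ H$. Then $\theta(\U(W_\grp))=\Nm_{E/F}(E_\grp^\times)F_\grp^{\times2}$ for every $\grp$.
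\end{lem}

\begin{proof}
The unitary group is connected, so the elements $u$ with $1+u$ invertible are dense in $\U(W_\grp)$. For these, \eqref{eq:Zass} gives $\theta(u)=\Nm_{E/F}(\det_E((1+u)/2))$. This proves one inclusion. Conversely, every square class of $E_\grp^\times$ contains an element $z$ with $z+\bar z$ invertible. Let $u$ act as $z/\bar z$ on a nondegenerate $E$-line and trivially on its orthogonal complement. Then $\theta(u)=\Nm_{E/F}((z+\bar z)/2)/\Nm_{E/F}(z)$. The numerator is a square because $z+\bar z$ is fixed by conjugation.
\end{proof}

\begin{lem}\label{lem:rank-one}
Let $\grp$ have odd residue characteristic $p$, and let $N=O_\grp e_1\perp\dots\perp O_\grp e_n$ with the integers $a_j\coloneqq\ord_\grp Q(e_j)$ pairwise distinct. Then $\Og(N)$ is the semidirect product of a normal pro-$p$ subgroup and the group $\{\pm1\}^n$ generated by the $\tau_{e_j}$. Every eigenvalue $\lambda$ of an element of $\Og(N)$ satisfies $\ord_\grp(\lambda^2-1)\geq1/2$.
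\end{lem}

\begin{proof}
Let $\sigma\in\Og(N)$ and write $\sigma e_j=\sum_is_{ij}e_i$. Since $s_{ij}Q(e_i)=B(e_j,\sigma^{-1}e_i)$ lies in $Q(e_j)O_\grp$, we have $\ord_\grp s_{ij}\geq\max(0,a_j-a_i)$. Pass to the orthonormal basis $e_j/\sqrt{Q(e_j)}$ over a finite extension of $F_\grp$. The $(i,j)$-entry of $\sigma$ now has order at least $\abs{a_i-a_j}/2$. The matrix is orthogonal, so it is congruent to a diagonal matrix with entries $\pm1$ modulo elements of order at least $1/2$. Both assertions follow from this congruence.
\end{proof}

\section{Spinor trace formula for selective isometries}\label{sec:trace}

In this section we determine which conjugacy classes can distinguish the spinor genera. Let $\gamma\in\Og(V)$, not necessarily of finite order, and let $Z_\gamma$ be its centralizer in the algebraic $F$-group $\SO(V)$.

\begin{defn}
Let $K/F$ be a quadratic extension. The isometry $\gamma$ is \emph{$K$-selective} if $\psi_K$ is trivial on $Z_\gamma(\whF)$, or equivalently, if $\psi_\grp$ is trivial on $Z_\gamma(F_\grp)$ for every $\grp$.
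\end{defn}

Since $V$ is totally definite, $\gamma$ is semisimple and all conjugates of its eigenvalues have absolute value $1$. Thus there is an orthogonal decomposition
\begin{equation}\label{eq:decomp}
V=V_+\perp V_-\perp V_1\perp\dots\perp V_r,
\end{equation}
where $V_\pm=\ker(\gamma\mp1)$ and the $V_i\neq0$ correspond to the other irreducible factors of the characteristic polynomial. Each $E_i\coloneqq F[\gamma|_{V_i}]$ is a CM field, on which the adjoint involution is complex conjugation. Hence $B|_{V_i}=\Tr_{E_i/F}\circ H_i$ for a unique Hermitian form $H_i$ over $E_i$, and
\[
Z_\gamma=\mathrm S\big(\Og(V_+)\times\Og(V_-)\big)\times\U(V_1)\times\dots\times\U(V_r).
\]

\begin{prop}\label{prop:selective}
The isometry $\gamma$ is $K$-selective if and only if the following conditions hold:
\begin{enumerate}[label=\upshape(\alph*)]
\item $K$ embeds over $F$ into every $E_i$;
\item each $W\in\{V_+,V_-\}$ has dimension at most $2$, and $K\simeq F(\sqrt{-\det W})$ if $\dim W=2$;
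\item $Q(v_+)Q(v_-)\in\Nm_{K/F}(K^\times)$ for all nonzero $v_+\in V_+$ and $v_-\in V_-$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{lem:unitary}, the characters $\psi_\grp$ are all trivial on the factor $\U(V_i)$ if and only if $\omega_K\circ\Nm_{E_i/F}=1$. This means that every finite place of $E_i$ splits completely in $KE_i$, that is, $K$ embeds into $E_i$.

Let $W=V_\pm$. If $\dim W\geq3$, then $\theta(\SO(W_\grp))=F_\grp^\times$ for all $\grp$ by \cite[91:6]{OM}, so $\gamma$ is not $K$-selective. If $\dim W=2$, then $\SO(W)$ is the unitary group of a Hermitian line over the CM field $F(\sqrt{-\det W})$, and the preceding argument applies. If $\dim W\leq1$, then $\SO(W)$ is trivial.

So (a) and (b) say that every $\psi_\grp$ is trivial on the identity component of $Z_\gamma$. There is a second component exactly when $V_+$ and $V_-$ are both nonzero, and it contains $\tau_{v_+}\tau_{v_-}$. The spinor norm $Q(v_+)Q(v_-)$ of this element is totally positive. By Hasse's norm theorem, it is killed by every $\omega_\grp$ if and only if it is a norm from $K$.
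\end{proof}

\begin{cor}\label{cor:selective}
Let $\gamma$ be $K$-selective. Then $K$ is totally real or CM, and the following hold.
\begin{enumerate}[label=\upshape(\arabic*)]
\item If $\gamma^2=1$, then $K$ is CM, and either $n=3$, or $n=4$ and $\det V$ is a square.
\item If $K$ is totally real, then $\dim V_\pm\leq1$. If also $\det\gamma=1$, then $n\equiv0,1\pmod4$.
\item If $K$ is CM and $\det\gamma=1$, then $K$ splits $V$.
\end{enumerate}
\end{cor}

\begin{proof}
If $\gamma^2=1$, then $V=V_+\perp V_-$. By (b), we have $n\leq4$ and at least one summand is a plane, so $K$ is CM. If $n=4$, both summands are planes of the same determinant. This proves (1). If $\gamma^2\neq1$, then $K$ is a subfield of the CM field $E_1$, so it is totally real or CM.

If $K$ is totally real, then (b) gives $\dim V_\pm\leq1$, and (a) gives $4\mid[E_i:F]$. If $\det\gamma=1$, then $\dim V_-$ is even. This proves (2).

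For (3), write $K=F(\sqrt{-D})$. Each $V_i$, and each of $V_\pm$ that is a plane, has a skew-adjoint operator of square $-D$. Over $K$ its two eigenspaces are totally isotropic, so these summands become hyperbolic. As $\dim V_-$ is even, at most one line remains.
\end{proof}

By a \emph{kernel} we mean an $\SO(\whV)$-invariant function $k:\scrG\times\scrG\to\Z$ such that each $k(M,\cdot)$ has finite support. Fix a kernel $k$ and a quadratic subextension $K$ of $\Sigma/F$. For an $\SO(V)$-conjugacy class $C\subset\Og(V)$, put
\[
I_K(C,k)\coloneqq\sum_{[M]\subseteq\scrG}\frac{\chi_K(M)}{\abs{\SO(M)}}\sum_{\gamma\in C}k(M,\gamma M).
\]
Automorphism groups are finite, so only finitely many terms are nonzero, even when $C$ varies. We also define
\[
\Mass(M,\gamma)\coloneqq\sum_{M'\in Z_\gamma(F)\backslash Z_\gamma(\whF)M}\frac1{\abs{Z_\gamma(F)\cap\SO(M')}}.
\]

\begin{prop}[Spinor trace formula]\label{prop:trace}
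Let $\gamma\in C$. If $\gamma$ is not $K$-selective, then $I_K(C,k)=0$. If it is $K$-selective, then
\[
I_K(C,k)=\sum_M\chi_K(M)\,k(M,\gamma M)\Mass(M,\gamma),
\]
where $M$ represents the finitely many $Z_\gamma(\whF)$-orbits in $\scrG$ on which $k(M,\gamma M)\neq0$.
\end{prop}

\begin{proof}
Write $Z=Z_\gamma$. Sum $\chi_K(M)k(M,\gamma'M)$ over the $\SO(V)$-orbits of pairs $(M,\gamma')\in\scrG\times C$, dividing each term by the order of the stabilizer. Choosing representatives first for $M$ and then first for $\gamma'$ gives
\begin{equation}\label{eq:unfold}
I_K(C,k)=\sum_{M\in Z(F)\backslash\scrG}\frac{\chi_K(M)k(M,\gamma M)}{\abs{Z(F)\cap\SO(M)}},
\end{equation}
again with finitely many nonzero terms.

The function $M\mapsto k(M,\gamma M)$ is constant on $Z(\whF)$-orbits. Consider an orbit $Z(\whF)M$ on which it is nonzero, and let $U_M\subset Z(\whF)$ be the stabilizer of $M$, a compact open subgroup. Then $Z(F)\cap U_M$ and $Z(F)\backslash Z(\whF)/U_M$ are finite. So $Z(F)$ is discrete and cocompact in $Z(\whF)$, and a Haar measure induces a finite invariant measure on $Z(F)\backslash Z(\whF)$. The image of $zU_M$ in this quotient has measure $\vol(U_M)/\abs{Z(F)\cap\SO(zM)}$, and $\chi_K(zM)=\psi_K(z)\chi_K(M)$. The orbit therefore contributes
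\begin{equation}\label{eq:integral}
\frac{\chi_K(M)k(M,\gamma M)}{\vol(U_M)}\int_{Z(F)\backslash Z(\whF)}\psi_K(z)\,dz
\end{equation}
to \eqref{eq:unfold}. The integral is zero if $\psi_K$ is nontrivial on $Z(\whF)$. Otherwise it equals $\vol(U_M)\Mass(M,\gamma)$.
\end{proof}

Take for $k$ the characteristic function of the diagonal, so that $k(M,\gamma M)=1$ exactly when $\gamma\in\Og(M)$. We sum Proposition~\ref{prop:trace} over conjugacy classes and use \eqref{eq:h-m}. A subscript $K$ on a group of isometries denotes its subset of $K$-selective elements.

\begin{cor}\label{cor:delta}
If $\sum_S\chi_K(S)m_S(P)\neq0$ for some $P$, then some lattice in $\scrG$ has a $K$-selective automorphism. Moreover,
\begin{equation}\label{eq:delta}
\delta_K^+(L)=\sum_{[M]\subseteq\scrG}\chi_K(M)\frac{\abs{\SO(M)_K}}{\abs{\SO(M)}},\qquad
2\delta_K(L)=\sum_{[M]\subseteq\scrG}\chi_K(M)\frac{\abs{\Og(M)_K}}{\abs{\SO(M)}},
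\end{equation}
where the second formula assumes that $\chi_K$ is constant on classes.
\end{cor}

For $\gamma$ of finite order, let $X_\grp(\gamma)$ be the set of $\gamma$-stable lattices in $V_\grp$ that are isometric to $L_\grp$. We call $\grp$ \emph{good for $\gamma$} if $L_\grp$ is unimodular and $\grp$ divides neither $2$ nor the order of $\gamma$.

\begin{lem}\label{lem:good}
If $\grp$ is good for $\gamma$, then $Z_\gamma(F_\grp)$ has at most one orbit on $X_\grp(\gamma)$.
\end{lem}

\begin{proof}
The $O_\grp$-algebra $O_\grp[\gamma]$ is \'etale. So each member of $X_\grp(\gamma)$ splits along \eqref{eq:decomp} into unimodular quadratic lattices in $V_{\pm,\grp}$ and unimodular Hermitian lattices in $V_{i,\grp}$, the latter over unramified algebras. Unimodular lattices of either kind on a given space are isometric, by \cite[92:1]{OM} and \cite[\S7]{Ja}; the split Hermitian case is immediate. Hence any two members of $X_\grp(\gamma)$ differ by an isometry commuting with $\gamma$. If this isometry is improper, then $V_+$ or $V_-$ is nonzero, and we compose it with a reflection of the corresponding summand.
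\end{proof}

\section{Automorphisms and ramification of the spinor genus field}\label{sec:ram}

By Corollary~\ref{cor:selective}(1), selective automorphisms in rank at least $5$ have order greater than $2$. We now show that any automorphism of order greater than $2$ restricts $\Sigma$. No classification of dyadic spinor norms is needed.

\begin{thm}\label{thm:ram}
Suppose that some $M\in\scrG$ has an automorphism of order greater than $2$. Then there is a prime number $\ell\leq2[F:\Q]+1$ such that $\Sigma/F$ is unramified at all finite places not above $\ell$, and \eqref{eq:bound} holds. If $F=\Q$, then $\Sigma$ is $\Q$, $\Q(\sqrt{-1})$ or $\Q(\sqrt{-3})$.
\end{thm}

\begin{proof}
Passing to a power, we find $\sigma\in\Og(M)$ whose order $r$ is $4$ or an odd prime. Let $\ell$ be the prime dividing $r$. Put $\Theta_\grp\coloneqq\theta(\SO(M_\grp))=\theta(\SO(L_\grp))$. By \eqref{eq:SG}, $\Sigma/F$ is unramified at $\grp$ if $O_\grp^\times\subseteq\Theta_\grp$.

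\smallskip
\emph{Step 1: if $\grp\nmid2$ and $O_\grp^\times\not\subseteq\Theta_\grp$, then $\grp\mid\ell$ and $\ell-1\leq2\ord_\grp(\ell)$.}
By \eqref{eq:modular}, all Jordan components of $M_\grp$ have rank $1$. A primitive $r$-th root of unity $\zeta$ is an eigenvalue of $\sigma$, so $\ord_\grp(\zeta^2-1)\geq1/2$ by Lemma~\ref{lem:rank-one}. This excludes $r=4$. For $r=\ell$ odd, we have $\ord_\grp(\zeta^2-1)=\ord_\grp(\ell)/(\ell-1)$, and the claim follows.

\smallskip
\emph{Step 2: if $\grp\mid2$ and $r$ is odd, then $O_\grp^\times\subseteq\Theta_\grp$.}
The idempotent $r^{-1}\sum_j\sigma^j$ gives an orthogonal splitting $M_\grp=M_\grp^\sigma\perp N$, where $N\neq0$ and $1-\sigma$ is invertible on $N$. Choose $x,y\in N$ such that $b\coloneqq B(x,y)$ generates the ideal $B(N,N)$. The identity
\[
Q((1-\sigma)v)=2B(v,(1-\sigma)v)
\]
shows that $Q(N)\subseteq2bO_\grp$. Thus $Q(Xx+Yy)/2b=\alpha X^2+XY+\beta Y^2$ with $\alpha,\beta\in O_\grp$. This binary form has unit discriminant, so by Hensel's lemma it represents every unit $\varepsilon$. If $v\in N$ and $Q(v)=2b\varepsilon$, then $\tau_v$ preserves $M_\grp$, because $2B(M_\grp,v)\subseteq Q(v)O_\grp$. Products of two such reflections have arbitrary unit spinor norm.

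\smallskip
\emph{Step 3: if $\grp\mid2$ and $r=4$, then $1+4t^2\in\Theta_\grp$ for every $t\in O_\grp$.}
The operator $e\coloneqq(1-\sigma^2)/2$ is the orthogonal projection onto $\ker(\sigma^2+1)\neq0$. The lattice $N\coloneqq eM_\grp$ is $\sigma$-stable, and $2N\subseteq M_\grp$. Choose $v\in N$ with $\ord_\grp Q(v)$ minimal, so that $2B(N,N)\subseteq Q(v)O_\grp$. The vectors $v$ and $\sigma v$ are orthogonal and span a $\sigma$-stable plane $W$. The orthogonal projection onto $W$ is
\[
\pi(x)=\frac{B(ex,v)\,v+B(ex,\sigma v)\,\sigma v}{Q(v)},
\]
so $\pi(M_\grp)\subseteq\frac12N$. Let $u$ be the rotation that acts trivially on $W^\perp$ and as
\[
\frac{1+2t\sigma}{1-2t\sigma}=1+\frac{4t\sigma(1+2t\sigma)}{1+4t^2}
\]
on $W$. Then $(u-1)M_\grp\subseteq4O_\grp[\sigma]\pi(M_\grp)\subseteq2N\subseteq M_\grp$, so $u\in\SO(M_\grp)$. On $W$ we have $(1+u)/2=(1-2t\sigma)^{-1}$, so $\theta(u)=1+4t^2$ by \eqref{eq:Zass}.

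In particular, $\Theta_\grp$ contains a nonsquare unit: choose $t$ such that $Y^2+Y=t^2$ has no solution in the residue field.

\smallskip
The three steps show that $O_\grp^\times\subseteq\Theta_\grp$ for all $\grp\nmid\ell$. If $\ell>2[F:\Q]+1$, then this holds for all $\grp$, and any smaller prime satisfies the first assertion. By \eqref{eq:SG}, the quotient of $\SG^+(L)$ by the image of $\widehat O_F^\times$ is a quotient of $\Cl^+(O_F)/\Cl^+(O_F)^2$. This image has order at most
\[
\prod_{\grp\mid\ell}[O_\grp^\times:O_\grp^\times\cap\Theta_\grp].
\]
For odd $\ell$, each factor is at most $2$. For $\ell=2$, we have $[O_\grp^\times:O_\grp^{\times2}]=2^{1+[F_\grp:\Q_2]}$, so by Step~3 each factor is at most $2^{[F_\grp:\Q_2]}$. The product is thus at most $2^{[F:\Q]}$, which proves \eqref{eq:bound}.

Finally, let $F=\Q$, so that $\Sigma$ is a compositum of quadratic fields. If $r$ is odd, then only $3$ can ramify, and $\Sigma\subseteq\Q(\sqrt{-3})$. If $r=4$, then $\Sigma\subseteq\Q(\sqrt{-1},\sqrt2)$ and $5\in\Theta_2$. Since $5$ is a norm from neither $\Q_2(\sqrt2)$ nor $\Q_2(\sqrt{-2})$, we get $\Sigma\subseteq\Q(\sqrt{-1})$.
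\end{proof}

\section{The spinor class number formula and divisibility}\label{sec:main}

We first write the correction terms $\delta_K^+(L)$ as sums of Euler products. Let $\scrC_K$ be a set of representatives for the $\SO(V)$-conjugacy classes of $K$-selective elements of $\SO(V)$ that preserve some lattice in $\scrG$. This is a finite set of elements of finite order. For each $\gamma\in\scrC_K$, choose a $\gamma$-stable lattice $M_\gamma\in\scrG$ and put
\[
n_\grp(K,\gamma)\coloneqq\sum_{N\in Z_\gamma(F_\grp)\backslash X_\grp(\gamma)}\psi_\grp(g_N)\,
\frac{\vol(Z_\gamma(F_\grp)\cap\SO(M_{\gamma,\grp}))}{\vol(Z_\gamma(F_\grp)\cap\SO(N))},
\]
where $g_N\in\SO(V_\grp)$ carries $M_{\gamma,\grp}$ to $N$. The signs are well defined because $K\subseteq\Sigma$ and $\gamma$ is $K$-selective. By Lemma~\ref{lem:good}, $n_\grp(K,\gamma)=1$ when $\grp$ is good for $\gamma$.

\begin{thm}\label{thm:formula}
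For every lattice $L$ of rank $n\geq3$ and every $S\in\SG^+(L)$,
\[
h^+(S)=\frac1{g^+(L)}\Big(h^+(L)+\sum_K\chi_K(S)\sum_{\gamma\in\scrC_K}\chi_K(M_\gamma)\Mass(M_\gamma,\gamma)\prod_\grp n_\grp(K,\gamma)\Big),
\]
where $K$ runs over the quadratic subextensions of $\Sigma/F$.
\end{thm}

\begin{proof}
By \eqref{eq:Fourier}, it suffices to identify the inner sum with $\delta_K^+(L)$. Apply Proposition~\ref{prop:trace} to the diagonal kernel. The $\gamma$-stable lattices in $\scrG$ form the restricted product of the sets $X_\grp(\gamma)$. By Lemma~\ref{lem:good}, their finitely many $Z_\gamma(\whF)$-orbits are indexed by $\prod_\grp Z_\gamma(F_\grp)\backslash X_\grp(\gamma)$. For such a lattice $M$, the ratio $\chi_K(M)/\chi_K(M_\gamma)$ is the product of the local signs. In the notation of \eqref{eq:integral}, the ratio $\Mass(M,\gamma)/\Mass(M_\gamma,\gamma)$ equals $\vol(U_{M_\gamma})/\vol(U_M)$, which is the product of the local ratios of volumes. Hence the sum over the orbits factors as stated.
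\end{proof}

We now prove Theorems~\ref{thm:Z-intro} and \ref{thm:F-intro} in a form that covers all characteristic masses. By \eqref{eq:h-m}, the genus is balanced if the function $m_S$ is independent of $S$.

\begin{thm}\label{thm:F}
Suppose that $n\geq5$, or that $n=4$ and $\det V$ is not a square.
\begin{enumerate}[label=\upshape(\arabic*)]
\item The function $m_S$ depends only on the restriction of $S$ to $\Sigma\cap F(\mu_\infty)$.
\item If $m_S$ is not independent of $S$, then all conclusions of Theorem~\ref{thm:ram} hold. In particular, $\Sigma$ belongs to a finite set of fields depending only on $F$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply \eqref{eq:Fourier} to $a(S)=m_S(P)$, and suppose that $\hat a(K)\neq0$. By Corollary~\ref{cor:delta}, some lattice in $\scrG$ has a $K$-selective automorphism $\gamma$. By Corollary~\ref{cor:selective}(1), $\gamma^2\neq1$. So $\gamma$ has an eigenvalue $\zeta\neq\pm1$, which is a root of unity, and $K\subseteq F(\zeta)$ by Proposition~\ref{prop:selective}(a). This proves (1).

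Since $\gamma$ has order greater than $2$, Theorem~\ref{thm:ram} applies. This proves (2), as $F$ has only finitely many abelian extensions of exponent $2$ that are unramified outside a given finite set of places.
\end{proof}

\begin{thm}\label{thm:Z}
Let $L$ be a positive definite $\Z$-lattice of rank $n\geq3$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item Suppose that $n\geq5$, or that $n=4$ and $\det V$ is not a square. If $\Sigma$ is neither $\Q(\sqrt{-1})$ nor $\Q(\sqrt{-3})$, then $m_S$ is independent of $S$, and $\scrG$ is balanced.
\item Let $c\in\Gal(\Sigma/\Q)$ be complex conjugation. For all $S$ and $\tS$,
\[
h^+(S)+h^+(cS)=\frac{2h^+(L)}{g^+(L)},\qquad h(\tS)+h(c\tS)=\frac{2h(L)}{g(L)}.
\]
In particular, $g^+(L)\mid2h^+(L)$ and $g(L)\mid2h(L)$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is trivial if $\Sigma=\Q$, and otherwise follows from Theorem~\ref{thm:F}(2). For (2), let $K\subseteq\Sigma$ and suppose that a lattice in $\scrG$ has a $K$-selective automorphism $\gamma$. Then $K$ is imaginary, by Corollary~\ref{cor:selective}(1) if $\gamma^2=1$ and by Theorem~\ref{thm:ram} otherwise. By Corollary~\ref{cor:delta}, Lemma~\ref{lem:conj} therefore applies to each function $S\mapsto m_S(P)$. Summing as in \eqref{eq:h-m} gives both identities.
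\end{proof}

\begin{ex}
Let $D$ be a product of $k\geq1$ distinct primes $p\equiv1\pmod8$, and let $L$ be the lattice of the form
\[
x_1^2+D^2x_2^2+D^4x_3^2+\dots+D^{2n-2}x_n^2,\qquad n\geq5.
\]
By Lemma~\ref{lem:rank-one}, all spinor norms of $\SO(L_p)$ are squares for $p\mid D$. Since $2$ splits in $\Q(\sqrt p)$, it follows that $\sqrt p\in\Sigma$ for every $p\mid D$. As $L$ has an improper automorphism, $g(L)=g^+(L)$ is divisible by $2^k$. The genus is balanced by Theorem~\ref{thm:Z}(1), so $2^k$ divides $h(L)$.
\end{ex}

\begin{rem}
Let $W$ be a finite-dimensional continuous representation of the compact group $\Og(V\otimes_\Q\R)$. The trace of $\gamma\in\Og(V)$ on $W$ depends only on the characteristic polynomial of $\gamma$. So $m_S$ determines $\sum_{[M]\subseteq S}\dim W^{\SO(M)}$, the dimension of the space of orthogonal modular forms of weight $W$ supported on $S$. Theorems~\ref{thm:F} and \ref{thm:Z}(1) therefore hold for these dimensions in all such weights.
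\end{rem}

\section{Genera with unequal spinor class numbers}\label{sec:sharp}

In this section we show that the exceptions allowed by our theorems occur. In the next two lemmas, $K$ is a quadratic subextension of $\Sigma(L)/F$ and $L$ has an improper automorphism, so that $\chi_K$ is constant on classes. The first lemma controls the signs in \eqref{eq:delta}.

\begin{lem}\label{lem:sign}
Let $\gamma_0\in\Og(L)$ be $K$-selective. Suppose that each $\grp$ satisfies one of the following conditions:
\begin{enumerate}[label=\upshape(\roman*)]
\item $\grp$ splits in $K$;
\item $\grp$ is good for $\gamma_0$;
\item $\psi_\grp$ is trivial on the centralizer of $\gamma_0$ in $\Og(V_\grp)$, and every element of $\Og(L_\grp)$ that is $\Og(V_\grp)$-conjugate to $\gamma_0$ has the form $y\gamma_0y^{-1}$ with $y\in\ker\psi_\grp$.
\end{enumerate}
If $M\in\scrG$ has an automorphism that is $\Og(V)$-conjugate to $\gamma_0$, then $\chi_K(M)=1$.
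\end{lem}

\begin{proof}
Replacing $M$ by an isometric lattice, we may assume that $\gamma_0M=M$. Write $M=gL$ with $g\in\SO(\whV)$. We check that $\psi_\grp(g_\grp)=1$ for every $\grp$. In case (i), $\psi_\grp$ is trivial. In case (ii), Lemma~\ref{lem:good} gives $g_\grp\in Z_{\gamma_0}(F_\grp)\SO(L_\grp)$. In case (iii), we have $g_\grp^{-1}\gamma_0g_\grp=y\gamma_0y^{-1}$ with $\psi_\grp(y)=1$, and $g_\grp y$ centralizes $\gamma_0$.
\end{proof}

The second lemma shows that it is enough to control the signs for eigenvalues of the largest multiplicity. Its construction reverses one of the transformations of Watson and Gerstein \cite{Ge}.

\begin{lem}\label{lem:amplify}
Let $a\geq2$. Suppose that some $K$-selective element of $\SO(L)$ has an eigenvalue $\neq\pm1$ of multiplicity $a$. Suppose also that, for every $M\in\scrG$ and every $\gamma\in\Og(M)_K$:
\begin{enumerate}[label=\upshape(\alph*)]
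\item each eigenvalue $\neq\pm1$ of $\gamma$ has multiplicity at most $a$, and $\chi_K(M)=1$ if one of them has multiplicity $a$;
\item if $a=2$, then the eigenspaces $V_+$ and $V_-$ of $\gamma$ are not both planes.
\end{enumerate}
Then there are lattices $L'\subset L$ with $K\subseteq\Sigma(L')$ for which $\delta_K^+(L')$ and $\delta_K(L')$ are both defined and arbitrarily large.
\end{lem}

\begin{proof}
Let $N$ be a common multiple of the orders of the groups $\Og(M)$ for $M\in\scrG$; it is even. There are infinitely many primes $\grq\nmid N$ of $F$ that split completely in $K(\zeta_N)$ and at which $L$ is unimodular. Take one, and let $q$ be its norm. For $M\in\scrG$ and a hyperbolic plane $\Pi\subset M/\grq M$, put
\[
M_\Pi\coloneqq\{x\in M\mid x\bmod\grq M\in\Pi^\perp\}.
\]
If $M_\grq=M_0\perp H$ with $H$ a hyperbolic plane lifting $\Pi$, then $M_{\Pi,\grq}=M_0\perp\grq H$. By Witt cancellation, the lattices $M_\Pi$ lie in one genus $\scrG'$. Every member of $\scrG'$ has such a splitting at $\grq$, so it is of the form $M_\Pi$. The pair $(M,\Pi)$ is unique, since $M_\grq=M_{\Pi,\grq}+\grq M_{\Pi,\grq}^\#$, where $\#$ denotes the dual lattice. Thus $(M,\Pi)\mapsto M_\Pi$ is an $\Og(V)$-equivariant bijection onto $\scrG'$.

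Let $L'\coloneqq L_{\Pi_0}$ for some $\Pi_0$. We have changed the lattices only at $\grq$, where $\psi_\grq$ is trivial. Hence $K\subseteq\Sigma(L')$ and $\chi_K(M_\Pi)=\chi_K(M)$. In particular, $\chi_K$ is constant on the classes in $\scrG'$. Counting triples $(M,\Pi,\gamma)$ in \eqref{eq:delta} gives
\begin{equation}\label{eq:amplify}
\delta_K^+(L')=\sum_{[M]\subseteq\scrG}\frac{\chi_K(M)}{\abs{\SO(M)}}\sum_{\gamma\in\SO(M)_K}\nu(M,\gamma),
\end{equation}
where $\nu(M,\gamma)$ is the number of $\gamma$-stable hyperbolic planes in $M/\grq M$. The same formula with $\Og(M)_K$ in the inner sum gives $2\delta_K(L')$.

The reduction of $\gamma$ is diagonalizable, with the same eigenvalue multiplicities as $\gamma$. A stable nondegenerate plane is of one of two kinds. The first kind is the sum of two non-orthogonal eigenlines with eigenvalues $\zeta$ and $\zeta^{-1}$, where $\zeta\neq\pm1$. Such planes are hyperbolic, and if $\zeta$ has multiplicity $b$, then their number is
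\[
q^{b-1}\frac{q^b-1}{q-1}=q^{2b-2}+O(q^{2b-3}).
\]
The second kind is spanned by eigenvectors with eigenvalues $\pm1$. Since $\dim V_\pm\leq2$, there are $O(q^2)$ of these, and only $O(q)$ unless both $V_+$ and $V_-$ are planes. By (b), their number is $O(q^{2a-3})$.

The index set in \eqref{eq:amplify} does not depend on $\grq$. By (a), all terms of order $q^{2a-2}$ are positive, and by hypothesis there is at least one. So $\delta_K^+(L')=Cq^{2a-2}+O(q^{2a-3})$ with $C>0$, and likewise for $\delta_K(L')$. Now let $q\to\infty$.
\end{proof}

\begin{thm}\label{thm:CM}
Let $K/F$ be a quadratic extension generated by a root of unity, and let $n\geq5$. There are lattices $L'$ of rank $n$ with $K\subseteq\Sigma(L')$ for which $\delta_K^+(L')$ and $\delta_K(L')$ are arbitrarily large.

In particular, for each $K\in\{\Q(\sqrt{-1}),\Q(\sqrt{-3})\}$ and each $n\geq5$, there are genera of $\Z$-lattices of rank $n$ with spinor genus field $K$ and two spinor genera whose class numbers differ by an arbitrarily large amount.
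\end{thm}

\begin{proof}
Write $n=2m+\epsilon$ with $\epsilon\in\{0,1\}$. Let $V=K^m\perp F^\epsilon$, with the form $\Nm_{K/F}$ on each copy of $K$ and the form $x^2$ on $F$. We call these summands the \emph{blocks}. Let $w$ be the number of roots of unity in $K$. For $t=w^b$ with $b\geq1$, put
\[
L_b\coloneqq tO_K\perp t^2O_K\perp\dots\perp t^mO_K\perp(t^{m+1}O_F)^\epsilon.
\]
Conjugation on the first block is an improper automorphism of $L_b$. If $\grp\nmid w$, then $\grp$ is non-dyadic and unramified in $K$, and $L_{b,\grp}$ is unimodular. For a root of unity $\zeta\in K\smallsetminus F$, let $\gamma_\zeta\in\SO(L_b)$ act as $\zeta$ on $K^m$ and trivially on $F^\epsilon$. By Lemma~\ref{lem:unitary}, $\psi_\grp$ is trivial on its centralizer $\U(K_\grp^m)\times\{\pm1\}^\epsilon$ in $\Og(V_\grp)$. In particular, $\gamma_\zeta$ is $K$-selective.

\smallskip
\emph{Claim. For all sufficiently large $b$ and all $\grp\mid w$, the character $\psi_\grp$ is trivial on $\Og(L_{b,\grp})$, and condition \textup{(iii)} of Lemma~\ref{lem:sign} holds for every $\gamma_\zeta$.}

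\smallskip
There are finitely many pairs $(\grp,\zeta)$, so we may fix one. Let $D\subset\Og(V_\grp)$ be the group of block diagonal isometries. It is generated by reflections in vectors whose $Q$-values are norms from $K_\grp$, so $\psi_\grp(D)=1$.

Consider elements $\sigma_b\in\Og(L_{b,\grp})$ for an infinite set of $b$. In fixed integral bases of the blocks, the component of $\sigma_b$ from block $j$ to block $i$ has entries in $t^{i-j}O_\grp$. So the diagonal components are bounded, and those with $i>j$ tend to $0$. Those with $i<j$ also tend to $0$, since they are adjoint to the opposite components of $\sigma_b^{-1}$. Hence a subsequence of $(\sigma_b)$ converges to some $\sigma\in D$. Since $\psi_\grp$ is locally constant, the first assertion of the claim cannot fail for infinitely many $b$.

Suppose now that the $\sigma_b$ are conjugate to $\gamma_\zeta$. Then $\sigma$ has the characteristic polynomial of $\gamma_\zeta$. So it is trivial on $F_\grp^\epsilon$, and it has no eigenvalue $\pm1$ on the other blocks. On each copy of $K_\grp$ it is therefore multiplication by an element of norm $1$ with the same trace as $\zeta$, that is, by $\zeta$ or $\bar\zeta$. Thus $\sigma$ is $D$-conjugate to $\gamma_\zeta$. Along the subsequence, put
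\[
u_b\coloneqq\frac1w\sum_{j=0}^{w-1}\sigma_b^j\sigma^{-j}.
\]
Then $u_b\to1$ and $\sigma_bu_b=u_b\sigma$. It follows that $u_b^*u_b$ commutes with $\sigma$, where $*$ denotes the adjoint. For large $b$, the binomial series defines an isometry $y_b\coloneqq u_b(u_b^*u_b)^{-1/2}$ with $\sigma_b=y_b\sigma y_b^{-1}$. As $y_b\to1$, we eventually have $\psi_\grp(y_b)=1$. So condition (iii) cannot fail for infinitely many $b$ either, and the claim is proved.

\smallskip
Fix such a $b$ and put $L\coloneqq L_b$. Then $K\subseteq\Sigma(L)$, and Lemma~\ref{lem:sign} applies to every $\gamma_\zeta$. We verify the conditions of Lemma~\ref{lem:amplify} with $a=m$. Condition (b) concerns only $n=5$, where it holds because $\dim V_++\dim V_-$ is odd.

For (a), let $M\in\scrG$ and $\gamma\in\Og(M)_K$. An eigenvalue $\zeta\neq\pm1$ of $\gamma$ has multiplicity at most $m$. If equality holds, then $[F(\zeta):F]=2$, so $F(\zeta)=K$ by Proposition~\ref{prop:selective}(a). Replacing $\gamma$ by $-\gamma$ and $\zeta$ by $-\zeta$ if necessary, we may assume that $V=V_1\perp V_+$, with $V_1$ Hermitian of rank $m$ over $K$. As a quadratic space, $V_1$ has the same determinant as $K^m$. Hence $V_+\simeq F^\epsilon$, and $V_1\simeq K^m$ by Witt cancellation. By Jacobson's theorem \cite[Chapter~10, Theorem~1.1]{Sch}, a Hermitian space over a quadratic extension is determined by its underlying quadratic space. So $\gamma$ is $\Og(V)$-conjugate to $\gamma_\zeta$, and $\chi_K(M)=1$ by Lemma~\ref{lem:sign}.

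Lemma~\ref{lem:amplify} now provides the lattices $L'$. If $F=\Q$ and $\delta_K^+(L')\neq0$, then $\Sigma(L')=K$ by Theorem~\ref{thm:Z}(1). Since $\chi_K$ is constant on classes, there are two spinor genera, and $\delta_K(L')$ is the difference of their class numbers.
\end{proof}

By Corollaries~\ref{cor:selective}(2) and \ref{cor:delta}, a totally real $K$ has $\delta_K^+(L)=0$ when $n\equiv2,3\pmod4$. This fails in every other rank, already over one quartic field.

\begin{thm}\label{thm:real}
Let $F=\Q(\alpha)$ with $\alpha^4-20\alpha^2+5\alpha+5=0$. Then $K\coloneqq F(\sqrt5)$ is a totally real unramified quadratic extension of $F$. For every $n\geq4$ with $n\equiv0,1\pmod4$, there is an $O_F$-lattice $L'$ of rank $n$ with $K\subseteq\Sigma(L')$, $\delta_K^+(L')>0$ and $\delta_K(L')>0$.
\end{thm}

\begin{proof}
The defining polynomial is Eisenstein at $5$, and its values at $-1,0,1$ are $-19,5,-9$. So $F$ is a totally real quartic field. Modulo $3$ the polynomial has the irreducible factors $x-1$ and $x^3+x^2+2x+1$, so its Galois group is alternating or symmetric. Hence $F\cap\Q(\mu_\infty)=\Q$, and $E\coloneqq F(\zeta_5)$ has degree $4$ over $F$, with maximal totally real subfield $K$.

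Modulo $2$ the polynomial is the irreducible $x^4+x+1$, so $F\otimes\Q_2\simeq\Q_2(\zeta_5)$. The relation $\alpha^4=-5(1+\alpha-4\alpha^2)$ and Hensel's lemma give $F\otimes\Q_5\simeq\Q_5(\sqrt[4]{-5})=\Q_5(\zeta_5)$. Thus the primes of $F$ above $2$ and $5$ split completely in $E$, and $E/F$ is unramified at every finite place.

Write $n=4a+\epsilon$ with $\epsilon\in\{0,1\}$, and put $L\coloneqq(A_4^{\,a}\perp\Z^\epsilon)\otimes O_F$, where $A_4$ is the root lattice. It has an improper automorphism and is unimodular at all $\grp\nmid10$, so $K\subseteq\Sigma(L)$. Let $\gamma_0$ act by an automorphism of order $5$ on each copy of $A_4$ and trivially on $\Z^\epsilon$. It is $K$-selective by Proposition~\ref{prop:selective}, and every $\grp$ satisfies (i) or (ii) of Lemma~\ref{lem:sign}.

Let $M\in\scrG$ and $\gamma\in\Og(M)_K$. By Corollary~\ref{cor:selective}(2), $\dim V_\pm\leq1$. If $\zeta\neq\pm1$ is an eigenvalue of $\gamma$, of order $r$, then $\sqrt5\in F(\zeta)$. Hence $5\mid r$, and $[F(\zeta):F]=\varphi(r)$ is divisible by $4$. So $\zeta$ has multiplicity at most $a$, with equality only if $r$ is $5$ or $10$.

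Suppose that equality holds. Then $\gamma^2$ has the characteristic polynomial of $\gamma_0$, and defines a totally positive Hermitian space of rank $a$ for $E/K$. Its determinant is a local norm at the primes above $10$, since they split. It is also a local norm at the other primes, since they are unramified and $M$ provides a unimodular Hermitian lattice there, as in Lemma~\ref{lem:good}. So the determinant is a global norm. The same is true for $\gamma_0$. By Landherr's theorem \cite[Chapter~10]{Sch}, Hermitian spaces over a number field are classified by rank, determinant and signatures, so the two spaces are isometric. By Witt cancellation, $\gamma^2$ is then $\Og(V)$-conjugate to $\gamma_0$. Lemma~\ref{lem:sign} gives $\chi_K(M)=1$.

If $a\geq2$, the theorem follows from Lemma~\ref{lem:amplify}. If $a=1$, then every $K$-selective automorphism has an eigenvalue $\neq\pm1$ of multiplicity $a$. So all terms of \eqref{eq:delta} are nonnegative, and the term of $L$ is positive. In this case we take $L'=L$.
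\end{proof}

Finally, we show that the hypothesis on the rank in Theorem~\ref{thm:Z}(1) cannot be dropped.

\begin{ex}\label{ex:low}
Let $p\equiv7\pmod8$ be a prime and $K=\Q(\sqrt{-p})$, so that $2$ splits in $K$. With the forms used in the proof of Theorem~\ref{thm:CM}, let $L=O_K\perp p\Z$ or $L=O_K\perp pO_K$. We claim that $K\subseteq\Sigma$ and that $\delta_K^+(L)$ and $\delta_K(L)$ are positive.

The space $V$ has an orthogonal basis $e_1,\dots,e_n$ adapted to the blocks, with $Q$-values $1,p,1$ or $1,p,1,p$. Multiples of these vectors give $L_p\simeq\langle1,p,\dots,p^{n-1}\rangle$. By Lemma~\ref{lem:rank-one}, $\psi_p$ is trivial on $\Og(L_p)$, so $K\subseteq\Sigma$. Let $\gamma_0$ be $-1$ on the first block and $1$ on the second. Its centralizer is block diagonal, so every local character $\psi_q$ is trivial on it, and $\gamma_0$ is $K$-selective.

By Lemma~\ref{lem:rank-one} and Sylow's theorem, an involution in $\Og(L_p)$ is conjugate in $\Og(L_p)$ to a diagonal one. If it is also conjugate to $\gamma_0$ in $\Og(V_p)$, then the $(-1)$-eigenspace of this diagonal involution has determinant $p$. It is therefore spanned by some $e_i$ and $e_j$ with $i$ odd and $j$ even. We can move it to the first block using $\tau_{e_1-e_3}$ and, for $n=4$, $\tau_{e_2-e_4}$. Their spinor norms $2$ and $2p$ are norms from $K_p$. So $p$ satisfies condition (iii) of Lemma~\ref{lem:sign}, and every other prime satisfies (i) or (ii).

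Now let $M\in\scrG$ and $\gamma\in\Og(M)_K$. By Theorem~\ref{thm:ram}, $\gamma^2=1$. After changing the sign of $\gamma$ if necessary, $V_-\simeq(K,d\Nm_{K/\Q})$ for some $d>0$. At each prime $q\nmid2p$, this plane contains a unimodular lattice, so $d$ is a local norm. It is also a local norm at $2$ and $\infty$, hence at $p$ by reciprocity, and so it is a global norm. By Witt's theorem, $\gamma$ is conjugate to $\gamma_0$. Thus $\chi_K(M)=1$, and the claim follows from \eqref{eq:delta}.
\end{ex}

\section{Application to Hecke operators}\label{sec:Hecke}

A kernel $k$ defines an \emph{integral Hecke operator} $T$ on the space of $\SO(V)$-invariant functions $f:\scrG\to\Q$ by
\[
(Tf)(M)\coloneqq\sum_{N\in\scrG}k(M,N)f(N).
\]
The identity and Kneser's neighbor operators are examples. The matrix of $T$, indexed by the proper classes, has integer entries. The trace of its diagonal block indexed by $S\in\SG^+(L)$ is the integer
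\begin{equation}\label{eq:block}
t_S(T)\coloneqq\sum_{[M]\subseteq S}\frac1{\abs{\SO(M)}}\sum_{\gamma\in\SO(V)}k(M,\gamma M).
\end{equation}
Let $\Sigma^{\mathrm{wd}}$ be the maximal totally real subfield of $\Sigma$. For the ternary lattices of \cite{LX}, $\Gal(\Sigma^{\mathrm{wd}}/F)$ is the wide spinor genus group.

\begin{thm}\label{thm:Hecke}
Suppose that $n\equiv2,3\pmod4$, and let $T$ be an integral Hecke operator on $\scrG$.
\begin{enumerate}[label=\upshape(\arabic*)]
\item If $c\in\Gal(\Sigma/F)$ is the complex conjugation at any real place of $F$, then
\[
t_S(T)+t_{cS}(T)=\frac{2\Tr(T)}{g^+(L)}\qquad\text{for all }S\in\SG^+(L).
\]
Consequently $g^+(L)$ divides $2\Tr(T)$, and $[\Sigma^{\mathrm{wd}}:F]$ divides $\Tr(T)$.
\item If no CM quadratic extension $K\subseteq\Sigma$ of $F$ splits $V$, then $t_S(T)=\Tr(T)/g^+(L)$ for all $S$. If in addition $T$ is block diagonal with respect to the proper spinor genera, then all its blocks have the same characteristic polynomial.
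\end{enumerate}
For every $n\geq4$ with $n\equiv0,1\pmod4$, the identity in \textup{(1)} fails for $T=1$ and suitable $F$ and $L$.
\end{thm}

\begin{proof}
Put $a(S)\coloneqq t_S(T)$. By \eqref{eq:block}, $\hat a(K)$ is the sum of $I_K(C,k)$ over the conjugacy classes $C$ of $\SO(V)$. If it is nonzero, then $\SO(V)$ contains a $K$-selective element, by Proposition~\ref{prop:trace}. Since $n\equiv2,3\pmod4$, Corollary~\ref{cor:selective} shows that $K$ is CM and splits $V$.

Lemma~\ref{lem:conj} now gives the identity in (1), and hence $g^+(L)\mid2\Tr(T)$. If $\Sigma=\Sigma^{\mathrm{wd}}$, then $c=1$, and the identity gives $g^+(L)\mid\Tr(T)$. Otherwise $[\Sigma^{\mathrm{wd}}:F]$ divides $g^+(L)/2$. This proves (1).

Under the hypothesis of (2), every $\hat a(K)$ vanishes, so $a$ is constant by \eqref{eq:Fourier}. Powers of $T$ are again integral Hecke operators. If $T$ is block diagonal, then its blocks therefore have the same traces of all powers, and so the same characteristic polynomial.

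For the last assertion, take $F$, $K$ and the lattice of Theorem~\ref{thm:real}. Here $\chi_K(c)=1$. If the identity in (1) held for $T=1$, then multiplying it by $\chi_K(S)$ and summing over $S$ would give $2\delta_K^+=0$, a contradiction.
\end{proof}

\end{document}
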